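\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\ud}{\overline{\mathrm d}}
\newcommand{\ld}{\underline{\mathrm d}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\ord}{ord}

\title[Infinite unrestricted sumsets with $k$ summands]{Infinite unrestricted sumsets with $k$ summands in sets with large density}
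\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $k\ge2$, a set $A\subset\N$ whose upper density is close enough to $1$ contains all sums of $k$ elements, not necessarily distinct, of some infinite set. For $k\le5$ we find the optimal thresholds. If a shift is allowed, they are $1-\frac1{2k-1}$ for the upper density and $1-\frac1k$ for the lower density. Without a shift they are $1-\frac1{k(2k-1)}$ and $1-\frac1{k^2}$. The case $k=2$ is due to Kousek and Radi\'c. We also show that the formula for the upper density fails for every $k\ge6$, and that the thresholds tend to $1$ faster than any power of $1/k$.
\end{abstract}

\maketitle

\section{Introduction}

Confirming a conjecture of Erd\H os, Kra, Moreira, Richter and Robertson \cite{KMRRbbt} proved that every set $A\subset\N$ of positive upper Banach density has a shift containing all sums of two distinct elements of an infinite set. They later did the same for any bounded number of distinct elements \cite{KMRRfs}. Once summands may be repeated, positive density is not enough, and one asks how large the density has to be. Write
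\[
\ud(A)=\limsup_{N\to\infty}\frac{|A\cap[1,N]|}{N}\quad\text{and}\quad
\ld(A)=\liminf_{N\to\infty}\frac{|A\cap[1,N]|}{N}.
\]
For two summands the answer was found by Kousek and Radi\'c.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{KR}}]\label{thm:KR}
If $\ud(A)>2/3$ or $\ld(A)>1/2$, then $B+B+t\subset A$ for some infinite $B\subset\N$ and $t\in\{0,1\}$. If $\ud(A)>5/6$ or $\ld(A)>3/4$, one can take $t=0$.
\end{theorem}

These four constants are optimal. The theorem has since been extended to weighted sums of two elements \cite{Kou25}, to abelian groups \cite{CKMR}, and to a criterion along arbitrary F\o lner sequences \cite{Kou26}. The thresholds for lower Banach density were found in \cite{LS}. On the coloring side, Huang, Lian, Shao, Xiao, Xu and Zhang \cite{HLSXXZ} showed that every two-coloring of $\N$ has a monochromatic $B+B$, and that the threefold analogue is false.

All these density results concern two summands. Here we study
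\[
B^{+k}=\{b_1+\dots+b_k\colon b_1,\dots,b_k\in B\},
\]
where repetitions are allowed. For $k\ge3$ we know of no earlier density condition that guarantees such a sumset. Our first main result contains Theorem~\ref{thm:KR} as the case $k=2$.

\begin{theorem}\label{thm:small}
Let $2\le k\le5$ and $A\subset\N$.
\begin{enumerate}
\item If $\ud(A)>1-\frac1{2k-1}$ or $\ld(A)>1-\frac1k$, then $B^{+k}+t\subset A$ for some infinite $B\subset\N$ and $t\in\{0,\dots,k-1\}$.
\item If $\ud(A)>1-\frac1{k(2k-1)}$ or $\ld(A)>1-\frac1{k^2}$, then $B^{+k}\subset A$ for some infinite $B\subset\N$.
\end{enumerate}
None of the four constants can be lowered.
\end{theorem}

Thus the thresholds for $B+B+B+t$ are $4/5$ and $2/3$, and those for $B+B+B$ are $14/15$ and $8/9$. Large density suffices for any number of summands.

\begin{theorem}\label{thm:all}
Let $k\ge6$ and $A\subset\N$.
\begin{enumerate}
\item If $\ud(A)>1-\frac{2^{2-k}}{2k-1}$ or $\ld(A)>1-2^{1-k}$, then $B^{+k}+t\subset A$ for some infinite $B\subset\N$ and $t\in\{0,\dots,k-1\}$.
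\item If $\ud(A)>1-\frac{2^{2-k}}{k(2k-1)}$ or $\ld(A)>1-\frac{2^{1-k}}{k}$, then $B^{+k}\subset A$ for some infinite $B\subset\N$.
\end{enumerate}
\end{theorem}

We do not determine the optimal constants for $k\ge6$. However, the restriction to $k\le5$ in Theorem~\ref{thm:small} is necessary. Let $D(k)$ be the number of odd primes $q$ with $q(q-1)\le k$, so that $D(k)\sim2\sqrt k/\log k$.

\begin{theorem}\label{thm:obstruction}
Let $k\ge6$ and $\eps>0$. There are sets $A,A'\subset\N$ with
\[
\ud(A)\ge1-\frac2{4k-1}-\eps\quad\text{and}\quad\ld(A')\ge1-2^{-D(k)}-\eps,
\]
neither of which contains $B^{+k}+t$ for any infinite $B\subset\N$ and $t\ge0$.
\end{theorem}

Note that $\frac2{4k-1}<\frac1{2k-1}$, and that $2^{-D(k)}$ is eventually smaller than any power of $1/k$. For $k=6$ the construction also gives a set of lower density at least $\frac12-\eps$, no shift of which contains all the numbers
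\begin{equation}\label{eq:twoforms}
b_1+b_2+2b_3+2b_4\quad\text{and}\quad b_1+b_2+b_3+3b_4\qquad(b_1>b_2>b_3>b_4\text{ in }B)
\end{equation}
for an infinite set $B$. This contradicts the classification of ordered linear patterns stated in \cite[Theorems 1.2 and 1.3]{Her}. We explain the discrepancy in Remark~\ref{rem:Her}. No result of \cite{Her} is used below.

To prove the positive results we work with $S\times S^2\times\dots\times S^k$, where $S$ is the shift, as \cite{KR} does for $k=2$. We choose the elements of $B$ one at a time, keeping a certain set of positive measure at each step by means of pronilfactors and Szemer\'edi's theorem. This is the method of progressive measures of \cite{KMRRfs}, and the use of one coordinate for each type of sum appears in \cite{Her}. The new ingredient is the measure itself. With repeated summands, proportional linear forms such as $x+y$ and $2x+2y$ occur together, and their joint behavior is not governed by the pronilfactor of the original system. Instead of a relatively independent lift from that factor, we use a joining which contains dilated copies of itself.

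In Section~\ref{sec:statement} we state the dynamical theorem and deduce the density bounds from it. It is proved in Section~\ref{sec:proof}. Section~\ref{sec:sharp} contains the examples for Theorem~\ref{thm:small}, and Section~\ref{sec:obstruction} the proof of Theorem~\ref{thm:obstruction}.

\section{The dynamical statement and its consequences}\label{sec:statement}

Fix $k\ge2$ and write $[n]=\{1,\dots,n\}$. Averages over finite sets are denoted by $\E$. Let $\Sigma=\{0,1\}^\Z$ with the shift $(Sy)(n)=y(n+1)$, and let $T=S\times S^2\times\dots\times S^k$ act on $\Sigma^k$. Given $A\subset\N$, let $a\in\Sigma$ be its indicator function and put $\ba=(a,\dots,a)\in\Sigma^k$. Define weights
\[
w_\ell=\begin{cases}1&\text{if $k\le5$ or $\ell=k$},\\ 2^{k-1-\ell}&\text{if $k\ge6$ and $\ell<k$},\end{cases}
\]
and a continuous function on $\Sigma^k$ by
\[
f(x_1,\dots,x_k)=\sum_{\ell=1}^k\frac{w_\ell}{\ell}\sum_{c=0}^{\ell-1}\bigl(1-x_\ell(c)\bigr).
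\]

\begin{theorem}\label{thm:dyn}
Let $\mu$ be an ergodic $T$-invariant probability measure supported on the closure of $\{T^n\ba\colon n\ge0\}$. If $\int f\,d\mu<1$, then $B^{+k}+t\subset A$ for some infinite $B\subset\N$ and $t\in\{0,\dots,k-1\}$.
\end{theorem}

Call $A$ \emph{$k$-free} if it contains no set $B^{+k}+t$ with $B\subset\N$ infinite and $t\ge0$. Since $B^{+k}+k=(B+1)^{+k}$, it is enough to consider $t<k$. For $k=2$, the next corollary is the case of intervals in the criterion of Kousek \cite{Kou26}.

\begin{corollary}\label{cor:intervals}
If $A$ is $k$-free and $u_N,v_N\in\N$ satisfy $v_N-u_N\to\infty$, then
\[
\liminf_{N\to\infty}\sum_{\ell=1}^kw_\ell\,\frac{|[\ell u_N,\ell v_N)\setminus A|}{\ell(v_N-u_N)}\ge1,
\]
where the intervals are intervals of integers.
\end{corollary}

\begin{proof}
The sum equals $\E_{n\in[u_N,v_N)}f(T^n\ba)$. If the inequality fails, some weak* limit point of the measures $\E_{n\in[u_N,v_N)}\delta_{T^n\ba}$ gives $f$ an integral less than $1$. This limit is invariant and supported on the forward orbit closure of $\ba$. So one of its ergodic components satisfies the hypotheses of Theorem~\ref{thm:dyn}, a contradiction.
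\end{proof}

The problems with and without a shift are equivalent, just as for $k=2$ in \cite[Section 4]{KR}.

\begin{lemma}\label{lem:shift}
Let $A\subset\N$ and let $\mathrm d$ stand for either $\ud$ or $\ld$.
\begin{enumerate}
\item If $A$ contains no $B^{+k}$ with $B$ infinite, there is a $k$-free set $A'$ with $1-\mathrm d(A')\le k(1-\mathrm d(A))$.
\item If $A$ is $k$-free, there is a set $A''$ with $1-\mathrm d(A'')=(1-\mathrm d(A))/k$ which contains no $B^{+k}$ with $B$ infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we may assume that the elements of $B$ are all congruent to some $c\in\{0,\dots,k-1\}$ modulo $k$, so that $B^{+k}\subset k\N$.

For (1), take $A'=\{n\colon k\lfloor n/k\rfloor\in A\}$. Then $|[N]\setminus A'|\le k|[N]\setminus A|+k$, and $B^{+k}+t\subset A'$ with $0\le t<k$ implies $B^{+k}\subset A$.

For (2), take $A''=\N\setminus\{kn\colon n\notin A\}$. If $B^{+k}\subset A''$, then $B'=\{n\in\N\colon kn+c\in B\}$ satisfies $(B')^{+k}+c\subset A$.
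\end{proof}

\begin{proof}[Proof that Theorem~\ref{thm:dyn} implies parts (1) and (2) of Theorems~\ref{thm:small} and~\ref{thm:all}]
By Lemma~\ref{lem:shift}(1) we only need to prove part (1) of each theorem. Let $A$ be $k$-free. Corollary~\ref{cor:intervals} for the intervals $[1,N)$ gives $(1-\ld(A))\sum_\ell w_\ell\ge1$. The sum of the weights is $k$ if $k\le5$ and $2^{k-1}$ otherwise, which gives the bounds for $\ld$.

Next apply the corollary to the intervals $[u,2u)$. As $w_\ell\le w_1$, we get
\[
\sum_{\ell=1}^k\frac1\ell\,|[\ell u,2\ell u)\setminus A|\ge(1-o(1))\frac u{w_1}\qquad(u\to\infty).
\]
If $j$ is the least $\ell$ for which a given integer lies in $[\ell u,2\ell u)$, then every such $\ell$ lies in $[j,2j-1]$. So each integer is counted on the left with total weight at most $1$, and
\[
|[u,2ku)\setminus A|\ge(1-o(1))\frac u{w_1}.
\]
For $u=\lfloor N/(2k)^j\rfloor$ with $j\in[J]$, the intervals $[u,2ku)$ are disjoint subsets of $[N]$. Letting $N\to\infty$ and then $J\to\infty$, we obtain
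\[
1-\ud(A)\ge\frac1{w_1}\sum_{j\ge1}(2k)^{-j}=\frac1{w_1(2k-1)}.\qedhere
\]
\end{proof}

\section{Proof of the dynamical statement}\label{sec:proof}

\subsection{Tools from the structure theory}

Put $L=k!$ and $s=kL$. All nilmanifolds below are $s$-step. A \emph{nilsystem} is a translation on a nilmanifold, and a \emph{pronilsystem} is an inverse limit of a sequence of minimal nilsystems. A bounded function on a measure preserving system is called \emph{uniform} if its Host--Kra seminorm of order $s+1$ is zero. We use the following known facts, for which \cite{HKbook} is a general reference.

\begin{enumerate}[(F1)]
\item A bounded function is uniform if and only if it is orthogonal to the Host--Kra factor $\cZ_s$. This factor contains the invariant sets and every factor which is a pronilsystem. Uniformity is not affected by passing to an extension or to a positive power of the transformation \cite[Section 3]{FK}, and it can be tested separately on the pieces of a finite partition into invariant sets.
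\item For an ergodic system, $\cZ_s$ is isomorphic to a pronilsystem \cite{HK05}. Orbit closures in nilsystems are minimal nilsystems. Pronilsystems are minimal, distal and uniquely ergodic, and a measurable factor map between two of them agrees almost everywhere with a continuous one \cite[Appendix A]{HKM}.
\item If $g_0,\dots,g_s$ are bounded functions on an ergodic system $(X,\nu,R)$ and one of them is uniform, then $\E_{n\in\Psi_N}\bigl|\int\prod_{i=0}^sg_i\circ R^{in}\,d\nu\bigr|\to0$ for any intervals $\Psi_N$ whose lengths tend to infinity \cite[Section 4]{BHK}.
\item If $g_1,g_2$ are commuting translations of a nilmanifold and $\Phi$ is continuous, then for every point $x$ the averages of $\Phi(g_1^ng_2^bx)$ converge along all F\o lner sequences in $\Z^2$, to the same limit \cite{Lei}.
\item For every $\delta>0$ there is $\kappa(\delta)>0$ such that, if $N$ is large and $h\colon\Z\to[0,1]$ satisfies $\E_{n\in[N]}h(n)\ge\delta$, then $\E_{n,d\in[N]}\prod_{i=0}^Lh(n+id)\ge\kappa(\delta)$. This is Szemer\'edi's theorem \cite{Sz} combined with the averaging argument of Varnavides \cite{Var}.
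\end{enumerate}

A \emph{basic nilsequence} is a sequence $n\mapsto\Phi(g^nx)$, where $g$ is a translation of a nilmanifold and $\Phi$ is continuous and real. Let $\cN\subset\ell^\infty(\Z)$ be the uniform closure of the algebra of these sequences, and let $W$ be its spectrum. So $W$ is a compactification of $\Z$ with $C(W)=\cN$, and the mean value of nilsequences defines a probability measure $m$ on $W$.

For $q\in\N$, a sequence $\phi$ belongs to $\cN$ if and only if $n\mapsto\phi(qn+c)$ does for every $c\in\Z$. (For the ``if'' part, one embeds the nilmanifold in one whose group is connected, where $g$ has a $q$-th root; see \cite[Chapters 10 and 11]{HKbook}.) Hence the maps $n\mapsto qn+c$ extend continuously to $W$. For $0\le c<q$ they are homeomorphisms onto clopen sets $qW+c$ which partition $W$, and they carry $m$ to its normalized restrictions. In particular, for $G\in L^1(W)$,
\begin{equation}\label{eq:mean}
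\int G\,dm=\frac1q\sum_{c=0}^{q-1}\int G(qz+c)\,dm(z).
\end{equation}

If $Z$ is a pronilsystem and $e\in Z$, the orbit map of $e$ extends to a continuous factor map $W\to Z$. Through it we regard $L^\infty(Z)$ as a subalgebra of $L^\infty(W)$. This identification depends on the base point $e$. Any countably many elements of $L^\infty(W)$ come from a single pair $(Z,e)$, so the fact that $W$ is not metrizable causes no difficulty.

\subsection{Models, dilation and gluing}

Let $I$ be a finite set in which each element $i$ has a \emph{speed} $\rho(i)\in\N$, and let $T_I=\prod_{i\in I}S^{\rho(i)}$ act on $\Sigma^I$. A \emph{kernel} on $I$ is a positive linear map $P\colon C(\Sigma^I)\to L^\infty(W)$ such that
\[
P1=1\quad\text{and}\quad P(F\circ T_I)(z)=PF(z+1).
\]
It determines an invariant probability measure $\sigma_P$ on $\Sigma^I\times W$ by
\[
\int F(y)\phi(z)\,d\sigma_P(y,z)=\int PF\cdot\phi\,dm.
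\]
We call $P$ a \emph{model} if $F(y)-PF(z)$ is uniform with respect to $\sigma_P$ for every $F\in C(\Sigma^I)$.

As $C(\Sigma^I)$ is separable, $P$ takes values in $L^\infty(Z)$ for some $(Z,e)$, and we may view $\sigma_P$ as a measure on $\Sigma^I\times Z$. By (F1), $P$ is a model exactly when the factor $\cZ_s$ of this system is $Z$, and the system is then ergodic. The restriction $P|_J$ of a model to the coordinates in $J\subset I$ is again a model.

\begin{lemma}\label{lem:dilate}
For each model $P$ on $I$ and each rational $\lambda>0$ such that all $\lambda\rho(i)$ are integers, there is a model $P^\lambda$ with speeds $\lambda\rho(i)$, with the following properties. If $q\in\N$, then $P^qF(z)=PF(qz)$. Moreover $(P^\lambda)^{\lambda'}=P^{\lambda\lambda'}$ and $(P^\lambda)|_J=(P|_J)^\lambda$.
\end{lemma}

\begin{proof}
For any kernel $P$ and $q\in\N$, the formula $P^qF(z)=PF(qz)$ defines a kernel with speeds $q\rho(i)$. It determines $P$, because $PF(qz+c)=P^q(F\circ T_I^c)(z)$.

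We claim that $P^q$ is a model if and only if $P$ is. The sets $\Sigma^I\times(qW+c)$, $0\le c<q$, are invariant under the $q$-th power of the transformation of $\sigma_P$. The map $(y,z)\mapsto(T_I^cy,qz+c)$ is an isomorphism from the system of $\sigma_{P^q}$ onto the $c$-th of these pieces, and it pulls $F-PF$ back to $F\circ T_I^c-P^q(F\circ T_I^c)$. The claim now follows from (F1).

If $q$ divides all the speeds, put $U=\prod_iS^{\rho(i)/q}$ and
\[
P^{1/q}F(qz+c)=P(F\circ U^c)(z)\qquad(0\le c<q).
\]
This is a kernel with speeds $\rho(i)/q$ and $(P^{1/q})^q=P$, so it is a model when $P$ is. For $\lambda=q'/q$ in lowest terms, set $P^\lambda=(P^{1/q})^{q'}$. It is characterized by $(P^\lambda)^n=P^{\lambda n}$ for any one $n\in\N$ with $\lambda n\in\N$, and the last two assertions follow.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $P'$ and $P''$ be models on $I'$ and $I''$ whose speeds and restrictions agree on $J=I'\cap I''$, which may be empty. Then some model on $I=I'\cup I''$ extends both.
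\end{lemma}

\begin{proof}
Choose $(Z,e)$ such that both models take values in $L^\infty(Z)$. The ergodic measures $\sigma_{P'}$ and $\sigma_{P''}$ have the same marginal on $\Sigma^J\times Z$. Almost every ergodic component of their relatively independent joining over this factor is a measure on $\Sigma^I\times Z$ with marginals $\sigma_{P'}$ and $\sigma_{P''}$. Fix one such component $\nu$.

Let $Z^*$ be a pronilsystem representing the factor $\cZ_s$ of $\nu$. By (F1) and (F2), the projection to $Z$ factors through a continuous surjection $Z^*\to Z$. Choose $e^*\in Z^*$ above $e$, and use it to embed $L^\infty(Z^*)$ in $L^\infty(W)$. This extends the given embedding of $L^\infty(Z)$.

Define $PF=\mathbb E_\nu(F\mid Z^*)$. The system of $\sigma_P$ on $\Sigma^I\times Z^*$ is isomorphic to that of $\nu$, so $P$ is a model. If $F\in C(\Sigma^{I'})$, then $F-P'F$ is uniform for $\sigma_{P'}$ and hence for $\nu$. Therefore $PF=P'F$. The same argument applies to $P''$.
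\end{proof}

The next lemma gives the model from which we start. It is a version of \cite[Proposition 6.1]{HK09} and \cite[Lemma 5.8]{KMRRjams}. The element $\ell\in[k]$ has speed $\ell$.

\begin{lemma}\label{lem:start}
Let $\mu$ be as in Theorem~\ref{thm:dyn}. There are a model $P_0$ on $[k]$ and intervals $\Psi_N\subset\N$ of length $N$ such that, for all $F\in C(\Sigma^k)$ and $\phi\in\cN$, we have $\int P_0F\,dm=\int F\,d\mu$ and
\begin{equation}\label{eq:start}
\lim_{N\to\infty}\E_{b\in\Psi_N}F(T^b\ba)\phi(b)=\int P_0F\cdot\phi\,dm.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be a pronilsystem representing the factor $\cZ_s$ of $\mu$, and let $\mu'$ be the graph joining on $\Sigma^k\times Z$. Take a generic point $(x,v)$ for $\mu'$ with $x$ in the support of $\mu$. Then $x$ is the limit of $T^n\ba$ along some ultrafilter on the nonnegative integers. Since $Z$ is distal, the limit of its iterates along this ultrafilter is a bijection of $Z$. Let $e$ be the point that it sends to $v$. The forward orbit of $(\ba,e)$ comes arbitrarily close to $(x,v)$, so $(\ba,e)$ is generic for $\mu'$ along suitable intervals $\Psi_N$. With this base point, $P_0F=\mathbb E_\mu(F\mid Z)$ is a model.

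It suffices to prove \eqref{eq:start} for $\phi(n)=\Phi(g^nx_0)$, where $x_0$ is a point of a minimal nilsystem $Y$. Let $\nu$ be any limit point of the empirical measures of $(\ba,e,x_0)$ along $\Psi_N$. It is an extension of $\mu'$, so $F-P_0F$ is uniform for $\nu$ and thus orthogonal to $\Phi$. By unique ergodicity of the orbit closure of $(e,x_0)$, the marginal of $\nu$ on $Z\times Y$ is the image of $m$. Hence $\int F\Phi\,d\nu=\int P_0F\cdot\phi\,dm$.
\end{proof}

\subsection{Coherent models}

We now fix the index set $I$.
\begin{itemize}
\item If $k\ge6$, then $I$ is the set of nonempty subsets of $[k]$.
\item If $k\le5$, we take the same set but identify two subsets when they have the same minimum and the same maximum.
\end{itemize}
The speed of $i\in I$ is $\rho(i)=\max i$, and we identify $[k]$ with the set of singletons. In both cases exactly $w_\ell$ indices have minimum $\ell$ and maximum $k$. Informally, the coordinate $\{r_1<\dots<r_n\}$ keeps track of the sums $r_1b_1+(r_2-r_1)b_2+\dots+(r_n-r_{n-1})b_n$, where $b_1>\dots>b_n$ are elements of $B$ that have not been chosen yet.

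For rational $\lambda>1$ put
\[
I_\lambda=\{i\in I\colon\lambda\rho(i)\in[k]\}\quad\text{and}\quad\lambda*i=i\cup\{\lambda\rho(i)\}\quad(i\in I_\lambda).
\]
The map $i\mapsto\lambda*i$ is well defined and injective, and it multiplies speeds by $\lambda$. We use it to identify $I_\lambda$ with $\lambda*I_\lambda$. A model $P$ on $I$ is \emph{coherent} if
\begin{equation}\label{eq:coherent}
P|_{\lambda*I_\lambda}=(P|_{I_\lambda})^\lambda\qquad\text{for every rational }\lambda>1.
\end{equation}

\begin{proposition}\label{prop:coherent}
Every model $P_0$ on $[k]$ extends to a coherent model on $I$.
\end{proposition}

\begin{proof}
Suppose first that $k\ge6$. Let $I^n$ consist of the singletons and the nonempty subsets of $[n]$, and let $I_\lambda^n=\{i\colon\lambda\rho(i)\in[n]\}$. By induction on $n$ we extend $P_0$ to a model on $I^n$ satisfying \eqref{eq:coherent} with $I_\lambda^n$ in place of $I_\lambda$. For $n=1$ there is nothing to do.

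In passing from $n-1$ to $n$, the condition changes only for $\lambda=n/r$ with $r\in[n-1]$. For such $\lambda$ we have $I_\lambda^n\subset I^{n-1}$, so $(P|_{I_\lambda^n})^\lambda$ is already defined. We regard it as a model on
\[
\lambda*I_\lambda^n=(\lambda*I_\lambda^{n-1})\ \sqcup\ \{i\cup\{n\}\colon\max i=r\}.
\]
On the first set it agrees with $P$, by the induction hypothesis. As $r$ varies, the second sets partition $I^n\setminus I^{n-1}$. So we can attach these $n-1$ models one after another by Lemma~\ref{lem:glue}.

Now let $k\le5$. Write the indices as pairs $(\ell,n)$ with $\ell\le n$, recording the minimum and the maximum, and call $\{(\ell,n)\colon\ell\le n\}$ the $n$-th row. For $n=2,\dots,k$ in turn we arrange the following.
\begin{enumerate}
\item[$(*_n)$] The restriction of $P$ to $\{(\ell,n)\colon\ell<n\}$ is the dilate by $n/(n-1)$ of its restriction to row $n-1$.
\end{enumerate}
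For $n\ne4$ we simply glue over the empty set. For $n=4$ we glue twice. First we attach the dilate by $2$ of the restriction to rows $1$ and $2$, as a model on $\{(1,2),(1,4),(2,4)\}$. The overlap is $\{(1,2)\}$, where there is agreement by $(*_2)$. Then we attach the dilate by $4/3$ of row $3$. The overlap is $\{(1,4),(2,4)\}$, and by $(*_3)$ both models restrict there to the dilate by $2$ of row $2$.

Composing the conditions $(*_n)$ gives \eqref{eq:coherent} whenever $I_\lambda$ is a single row. If $\lambda=q/r$ in lowest terms, then $I_\lambda$ consists of $\lfloor k/q\rfloor$ rows. So the only remaining case is $\lambda=2$ with $k\in\{4,5\}$, and this was arranged by the first gluing at $n=4$.
\end{proof}

\subsection{Choosing the elements of \texorpdfstring{$B$}{B}}

Let $P_0$ and $\Psi_N$ be given by Lemma~\ref{lem:start}, let $P$ be a coherent extension of $P_0$, and let $\sigma$ be the marginal of $\sigma_P$ on $\Sigma^I$. For clopen sets $E_i\subset\Sigma$, $i\in I$, and $b\in\N$, put
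\[
E_i^b=E_i\cap\bigcap_{\rho(i)<n\le k}S^{-(n-\rho(i))b}E_{i\cup\{n\}}.
\]

\begin{proposition}\label{prop:step}
If $\sigma(\prod_iE_i)>0$, then there are infinitely many $b\in\N$ such that $\sigma(\prod_iE_i^b)>0$ and $S^{\ell b}a\in E_{\{\ell\}}$ for all $\ell\in[k]$.
\end{proposition}

\begin{proof}
Let $\cR$ be the set of coprime pairs $(r,j)$ of nonnegative integers with $r+j\le k$. To each pair we attach a continuous function $F_{r,j}$ and a function $G_{r,j}\colon W\to[0,1]$, and when $r\ge1$ also a transformation $U_{r,j}$.
\begin{itemize}
\item $F_{1,0}$ is the indicator of $\prod_{i\in I}E_i$, with $G_{1,0}=PF_{1,0}$ and $U_{1,0}=T_I$.
\item $F_{0,1}$ is the indicator of $\prod_{\ell\in[k]}E_{\{\ell\}}\subset\Sigma^k$, with $G_{0,1}=P_0F_{0,1}$.
\item If $r,j\ge1$, let $\lambda=(r+j)/r$. All speeds in $I_\lambda$ are divisible by $r$. Let $F_{r,j}$ be the indicator of $\prod_{i\in I_\lambda}E_{\lambda*i}$, as a function on $\Sigma^{I_\lambda}$, and let
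\[
G_{r,j}=(P|_{I_\lambda})^{1/r}F_{r,j},\qquad U_{r,j}=\prod_{i\in I_\lambda}S^{\rho(i)/r}.
\]
\end{itemize}
In the last case, coherence says that $G_{r,j}((r+j)z)$ is the image under $P$ of the indicator of the event that $y_{\lambda*i}\in E_{\lambda*i}$ for all $i\in I_\lambda$. This event contains $\prod_iE_i$. Since $P$ is positive and extends $P_0$, we get
\begin{equation}\label{eq:dominate}
G_{r,j}((r+j)z)\ge G_{1,0}(z)\quad\text{almost everywhere, for all }(r,j)\in\cR.
\end{equation}
Also, for $r\ge1$ and $n\in\Z$,
\begin{equation}\label{eq:equiv}
P(F_{r,j}\circ U_{r,j}^n)(z)=G_{r,j}(rz+n).
\end{equation}
Grouping the conditions that define the sets $E_i^b$ according to the ratio $n/\rho(i)$, we have
\[
H(b):=\sigma\Bigl(\prod_iE_i^b\Bigr)=\int\prod_{(r,j)\in\cR,\ r\ge1}F_{r,j}\circ U_{r,j}^{jb}\,d\sigma.
\]
It suffices to prove that
\[
\Delta:=\liminf_{N\to\infty}\E_{b\in\Psi_N}F_{0,1}(T^b\ba)H(b)>0.
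\]

\emph{Step 1: passing to $W$.} Write $b=Lb'+c$ with $0\le c<L$. Then
\[
F_{r,j}\circ U_{r,j}^{jb}=(F_{r,j}\circ U_{r,j}^{jc})\circ T_I^{(jL/r)b'},
\]
and the numbers $jL/r$ are \emph{distinct} integers in $[0,s]$. Because $P$ is a model, (F3) lets us replace the functions $F_{r,j}\circ U_{r,j}^{jc}$, one at a time, by their images under $P$. Doing this for each $c$ and using \eqref{eq:equiv}, we find that $\E_{b\in\Psi_N}|H(b)-\widetilde H(b)|\to0$, where
\[
\widetilde H(b)=\int\prod_{(r,j)\in\cR,\ r\ge1}G_{r,j}(rz+jb)\,dm(z).
\]

\emph{Step 2: passing to nilsequences.} Given $\eps>0$, choose basic nilsequences $\phi_{r,j}$ with values in $[0,1]$ and $\|\phi_{r,j}-G_{r,j}\|_{L^1(m)}<\eps$. Put
\[
\psi_z(b)=\prod_{(r,j)\in\cR,\ r\ge1}\phi_{r,j}(rz+jb).
\]
The image of $m$ under $z\mapsto rz+jb$ is at most $rm$. Hence $\widetilde H(b)=\int\psi_z(b)\,dm(z)+O_k(\eps)$, uniformly in $b$. For each $z\in W$ the sequence $\psi_z$ belongs to $\cN$, so \eqref{eq:start} gives
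\[
\Bigl|\lim_{N\to\infty}\E_{b\in\Psi_N}\bigl(F_{0,1}(T^b\ba)-\phi_{0,1}(b)\bigr)\psi_z(b)\Bigr|\le\eps.
\]
Integrating in $z$ and using dominated convergence, we obtain
\[
\Delta\ge\lim_{N\to\infty}\E_{b\in\Psi_N}\lim_{M\to\infty}\E_{n\in[M]}\Theta(n,b)-O_k(\eps),\qquad
\Theta(n,b)=\prod_{(r,j)\in\cR}\phi_{r,j}(rn+jb).
\]
The sequence $\Theta$ has the form considered in (F4). So the iterated limit exists and equals the mean of $\Theta$ along any F\o lner sequence in $\Z^2$.

\emph{Step 3: Szemer\'edi's theorem.} We compute this mean along the parallelograms $\{(n,n+d)\colon n\in[N],\ d\in[LN]\}$ and keep only the terms with $L\mid d$. Let $h(n)=\prod_{(r,j)\in\cR}\phi_{r,j}((r+j)n)$. The numbers $jL/(r+j)$ are distinct integers in $[0,L]$, so
\[
\Theta(n,n+Ld)=\prod_{(r,j)\in\cR}\phi_{r,j}\Bigl((r+j)\Bigl(n+\frac{jL}{r+j}d\Bigr)\Bigr)\ge\prod_{i=0}^Lh(n+id).
\]
Put $\delta=\sigma(\prod_iE_i)^{|\cR|}>0$. By \eqref{eq:dominate} and Jensen's inequality,
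\[
\int h\,dm\ge\int G_{1,0}^{|\cR|}\,dm-O_k(\eps)\ge\delta-O_k(\eps).
\]
For small $\eps$, (F5) therefore gives $\Delta\ge\kappa(\delta/2)/L-O_k(\eps)$. Letting $\eps\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
We first choose $t$. For $\ell\in[k]$, let $g_\ell$ be the image of the indicator of $\{y\in\Sigma\colon y(0)=0\}$ under $(P_0|_{\{\ell\}})^{1/\ell}$, which is a model of speed $1$. If $i\in I$ has minimum $\ell$ and maximum $k$, then repeated use of \eqref{eq:coherent} shows that $P|_{\{i\}}=(P_0|_{\{\ell\}})^{k/\ell}$. Thus
\[
\sigma\{y_i(t)=0\}=\int g_\ell(kz+t)\,dm(z)\quad\text{and}\quad\mu\{x_\ell(c)=0\}=\int g_\ell(\ell z+c)\,dm(z).
\]
By \eqref{eq:mean},
\[
\frac1k\sum_{t=0}^{k-1}\ \sum_{i\colon\rho(i)=k}\sigma\{y_i(t)=0\}=\sum_{\ell=1}^kw_\ell\int g_\ell\,dm=\int f\,d\mu<1.
\]
So there is $t\in\{0,\dots,k-1\}$ for which the sets
\[
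E_{i,0}=\begin{cases}\{y\colon y(t)=1\}&\text{if }\rho(i)=k,\\ \Sigma&\text{otherwise},\end{cases}
\]
satisfy $\sigma(\prod_iE_{i,0})>0$. Applying Proposition~\ref{prop:step} repeatedly, we find $b_1<b_2<\cdots$ and clopen sets $E_{i,n}=(E_{i,n-1})^{b_n}$ such that $S^{\ell b_n}a\in E_{\{\ell\},n-1}$ for all $\ell\in[k]$ and $n\ge1$.

We claim that if $y\in E_{i,n}$ and $c_1,\dots,c_n\ge0$ are integers with sum $k-\rho(i)$, then $y(t+c_1b_1+\dots+c_nb_n)=1$. This is clear for $n=0$. For the inductive step, use $y\in E_{i,n-1}$ if $c_n=0$, and $S^{c_nb_n}y\in E_{i\cup\{\rho(i)+c_n\},n-1}$ otherwise.

Let $B=\{b_n\colon n\in\N\}$. Every element of $B^{+k}$ has the form $\ell b_n+\sum_{j<n}c_jb_j$ with $\ell\ge1$ and $\sum_jc_j=k-\ell$. The claim for $y=S^{\ell b_n}a\in E_{\{\ell\},n-1}$ shows that this element lies in $A-t$.
\end{proof}

\section{The bounds are sharp for at most five summands}\label{sec:sharp}

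By Lemma~\ref{lem:shift}(2), the following two propositions complete the proof of Theorem~\ref{thm:small}. They adapt the examples of \cite[Example 3.6]{KMRRprob} and \cite[Sections 4 and 5]{KR}.

\begin{proposition}\label{prop:upper}
For every $k\ge2$ there is a $k$-free set $A$ with $\ud(A)=1-\frac1{2k-1}$.
\end{proposition}

\begin{proof}
Put $M=2k$ and $A=\N\setminus\bigcup_{j\ge1}[M^j,2M^j+j]$. The upper density is attained along the intervals $[1,M^j)$ and equals $1-\frac1{M-1}$.

Every $b\ge M$ has a multiple $\ell b$, with $\ell\in[k]$, in some interval $[M^j,2M^j]$. Indeed, if $2M^{j-1}<b<M^j$, take the least $\ell$ with $\ell b\ge M^j$. Given an infinite set $B$ and $t\ge0$, fix $b'\in B$ and take $b\in B$ large. Then $\ell b+(k-\ell)b'+t\notin A$.
\end{proof}

\begin{proposition}\label{prop:lower}
For $2\le k\le5$ and $0<\eps<1/12$ there is a $k$-free set of natural density $1-\frac1k-6\eps$.
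\end{proposition}

\begin{proof}
Let $\chi(\ell)=\ell-1$ if $k\le3$. If $k\in\{4,5\}$, let $\chi(1),\dots,\chi(k)$ be the first $k$ terms of $0,1,3,2,4$. Then $\chi$ maps $[k]$ onto $\{0,\dots,k-1\}$, and $\chi(4)=2\chi(2)$ when $k\ge4$. The numbers $\log2,\log3,\log5$ are linearly independent over $\Q$. So by Kronecker's theorem there is $\tau\in\R$ with $\|\tau\log\ell-\chi(\ell)/k\|<\eps$ for all $\ell\in[k]$, where $\|\cdot\|$ is the distance to $\Z$. Fix an irrational $\alpha$ and let
\[
A=\{n\in\N\colon\tau\log n+n\alpha\notin[-3\eps,\tfrac1k+3\eps]+\Z\}.
\]
Since $n\alpha$ is well distributed modulo $1$ and the increments of $\tau\log n$ tend to $0$, this set has the stated density.

Let $B$ be infinite and $t\ge0$. We may assume that $\|(b-b')\alpha\|<\eps/k$ for all $b,b'\in B$. Fix $b'$, take $b$ large, and put $n_\ell=\ell b+(k-\ell)b'+t$. Modulo $1$, the number $\tau\log n_\ell+n_\ell\alpha$ is within $3\eps$ of
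\[
\tau\log b+(kb+t)\alpha+\chi(\ell)/k.
\]
For some $\ell\in[k]$ the latter lies in $[0,1/k]+\Z$, and then $n_\ell\notin A$.
\end{proof}

\section{An obstruction for six or more summands}\label{sec:obstruction}

Let $k\ge6$, and let $\mathcal Q$ be the set of odd primes $q$ with $q(q-1)\le k$, so that $|\mathcal Q|=D(k)\ge1$. By a \emph{chain} we mean a set $\{1=r_1<\dots<r_n=k\}$ that consists of $1$, $k$ and, for each $q\in\mathcal Q$, the numbers
\[
(q-2)(q-1),\qquad q(q-1),\qquad\text{and exactly one of }\ (q-1)^2,\ q(q-2).
\]
The intervals $[(q-2)(q-1),q(q-1)]$ are disjoint, and the two optional numbers lie strictly inside them. So there are $2^{D(k)}$ chains. For $k=6$ they are $\{1,2,4,6\}$ and $\{1,2,3,6\}$, which correspond to the two forms in \eqref{eq:twoforms}.

\begin{proposition}\label{prop:twist}
For every $\eps>0$ there is a set $E\subset\N$ with the following properties.
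\begin{enumerate}
\item For all large $j$ we have $|E\cap[j^2,(j+1)^2)|\ge(1-2^{-D(k)}-\eps)(2j+1)$.
\item For every infinite $B\subset\N$ and $t\ge0$, there are a chain $\{r_1<\dots<r_n\}$ and elements $b_2>\dots>b_n$ of $B$ such that
\begin{equation}\label{eq:pattern}
b_1+(r_2-r_1)b_2+\dots+(r_n-r_{n-1})b_n+t
\end{equation}
lies outside $E$ for infinitely many $b_1\in B$.
\end{enumerate}
\end{proposition}

The idea is to build a finite extension of an odometer to which multiplication by each small prime lifts, in such a way that the lifts do not commute. This is possible because $2$-cocycles on a hyperfinite equivalence relation are trivial \cite{FM}. We include the short argument.

\begin{proof}
\emph{Step 1: a bi-additive map.} Let $\Lambda\subset\Q_{>0}$ be the group generated by the primes up to $k$, and let $V=(\Z/2\Z)^{\mathcal Q}$. For $q\in\mathcal Q$ put
\[
\alpha_q=\frac{q-1}{q-2},\qquad\beta_q=\frac q{q-1}.
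\]
As $(q-1)(q-2)$ is not a square, there is a prime $q'<q$ for which the valuation $\ord_{q'}\alpha_q$ is odd. Define $\omega\colon\Lambda\times\Lambda\to V$ by
\[
\omega(\lambda,\lambda')=\bigl(\ord_{q'}\lambda\cdot\ord_q\lambda'\bmod2\bigr)_{q\in\mathcal Q}.
\]
This map is a homomorphism in each variable. The vector $\zeta_q=\omega(\alpha_q,\beta_q)+\omega(\beta_q,\alpha_q)$ has entry $1$ at $q$ and entry $0$ at all larger primes. Hence the $\zeta_q$ form a basis of $V$.

\emph{Step 2: a twisted cocycle.} Fix a prime $p>k$. Let $\Gamma$ be the group of maps $x\mapsto\lambda x+c$ with $\lambda\in\Lambda$ and $c\in\Z[1/k!]$. It is countable and solvable, and it acts on the $p$-adic integers $\Z_p$ preserving the Haar measure $\nu$. The action is free outside a countable invariant set. By the theorem of Ornstein and Weiss \cite{OW,CFW}, there are an invariant conull Borel set $\Omega$, on which $\Gamma$ acts freely, and a Borel automorphism $R$ of $\Omega$ with the same orbits as $\Gamma$.

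For $x,y\in\Omega$ in the same orbit, let $\lambda(y,x)$ be the slope of the unique element of $\Gamma$ that sends $x$ to $y$. Make $\Lambda\times V$ a group by
\[
(\lambda,v)(\lambda',v')=(\lambda\lambda',\,v+v'+\omega(\lambda,\lambda')).
\]
The orbits of $R$ are infinite. So there is a unique map $\gamma$, from pairs in the same orbit to this group, with $\gamma(Rx,x)=(\lambda(Rx,x),0)$ and $\gamma(z,x)=\gamma(z,y)\gamma(y,x)$. It is Borel, and its first coordinate is $\lambda(y,x)$. Its second coordinate, which we denote by $\langle y,x\rangle$, satisfies
\begin{equation}\label{eq:cocycle}
\langle z,x\rangle=\langle z,y\rangle+\langle y,x\rangle+\omega\bigl(\lambda(z,y),\lambda(y,x)\bigr).
\end{equation}
The last term vanishes if either $z-y$ or $y-x$ is an integer.

By Lusin's theorem there is a compact set $K\subset\Omega$ with $\nu(K)>1-\eps/2$ on which the countably many functions $x\mapsto\langle gx,g'x\rangle$, $g,g'\in\Gamma$, are all continuous. This has the following consequence.
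\begin{enumerate}
\item[$(\dagger)$] If $x_l\to x$ in $\Z_p$ and $x_l+h\in K$ for a fixed integer $h$ and all large $l$, then $x+h\in K$. Moreover, for any $g,g'\in\Gamma$ we have $\langle gx_l,g'x_l\rangle=\langle gx,g'x\rangle$ for all large $l$.
\end{enumerate}

\emph{Step 3: the set $E$.} Let $e_j=\lfloor\frac12\log_pj\rfloor$. Given $\xi_j\in p^{e_j}\Z_p\cap\Omega$ and $v_j\in V$, put
\[
x(b)=b+\xi_j\quad\text{and}\quad u(b)=\langle b+\xi_j,\xi_j\rangle+v_j
\]
for all integers $b$ in the block $[j^2,(j+1)^2)$. Such a $b$ is placed in $E$ if $b\ge j^2+e_j$, $x(b)\in K$ and $u(b)\ne0$. If $\xi_j$ and $v_j$ are chosen uniformly and independently, the expected number of elements of $E$ in the block is
\[
(1-2^{-D(k)})\,\nu(K)\,(2j+1)+O(p^{e_j}).
\]
We fix choices that achieve at least the expectation. This gives (1).

\emph{Step 4: summing along a chain.} Suppose that (2) fails for $B$ and $t$. Then it fails for every infinite subset of $B$. So we may assume that $B$ converges to some $z\in\Z_p$, and that $u$ takes a constant value $u_0$ on $B$. Note that $x(b)\to z$ as $b\to\infty$ in $B$.

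For a chain $\{r_1<\dots<r_n\}$ and $b_{i+1}>\dots>b_n$ in $B$, write
\[
h_i=t+\sum_{l>i}(r_l-r_{l-1})b_l.
\]
For large $b\in B$ we have $b+h_1\in E$. Because $e_j\to\infty$, the numbers $b$ and $b+h_1$ then lie in the same block. Hence $x(b)+h_1\in K$ and $u(b+h_1)=u_0+\langle x(b)+h_1,x(b)\rangle$. By $(\dagger)$,
\begin{equation}\label{eq:base}
z+h_1\in K\quad\text{and}\quad u_0+\langle z+h_1,z\rangle\ne0.
\end{equation}
In particular $z\in\Omega$. Passing to a subset once more, we may assume that for all $r<r'$ in $[k]$ the value
\[
C(r,r')=\langle rz+(r'-r)b,\,rz\rangle
\]
does not depend on $b\in B$. We claim that for every chain, every $i\in[n]$ and all $b_{i+1}>\dots>b_n$ in $B$,
\begin{equation}\label{eq:induct}
r_iz+h_i\in K\quad\text{and}\quad u_0+\sum_{l<i}C(r_l,r_{l+1})+\langle r_iz+h_i,r_iz\rangle\ne0.
\end{equation}
The case $i=1$ is \eqref{eq:base}. To pass from $i$ to $i+1$, let $b=b_{i+1}$ tend to infinity in $B$ and put $y_b=r_iz+(r_{i+1}-r_i)b$. Then $y_b\to r_{i+1}z$ and $y_b+h_{i+1}=r_iz+h_i\in K$. By \eqref{eq:cocycle},
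\[
\langle r_iz+h_i,r_iz\rangle=\langle y_b+h_{i+1},y_b\rangle+C(r_i,r_{i+1}).
\]
Applying $(\dagger)$ to the points $y_b$ completes the induction.

Taking $i=n$, we see that the sum $\sum_{l<n}C(r_l,r_{l+1})$ differs from $u_0+\langle kz+t,kz\rangle$ for every chain. We will reach a contradiction by showing that these sums take every value in $V$.

\emph{Step 5: comparing chains.} Let $r<r'$ be consecutive in some chain, and let $\theta\in\Lambda$ satisfy $\theta r,\theta r'\in[k]$. Put $y_b=rz+(r'-r)b$. We saw in Step 4 that $(\dagger)$ applies to these points. Expanding $\langle\theta y_b,rz\rangle$ by \eqref{eq:cocycle}, once through $y_b$ and once through $\theta rz$, gives
\[
\langle\theta y_b,y_b\rangle+C(r,r')=C(\theta r,\theta r')+\langle\theta rz,rz\rangle.
\]
Letting $b\to\infty$, and recalling that $V$ has exponent $2$, we get
\begin{equation}\label{eq:dilC}
C(r,r')+C(\theta r,\theta r')=\langle\theta r'z,r'z\rangle+\langle\theta rz,rz\rangle.
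\end{equation}

Fix $q\in\mathcal Q$, and write $r=(q-2)(q-1)$, $\alpha=\alpha_q$ and $\beta=\beta_q$. Then $r\alpha=(q-1)^2$, $r\beta=q(q-2)$ and $r\alpha\beta=q(q-1)$. Changing the choice made at $q$ changes the sum along a chain by
\[
C(r,r\alpha)+C(r\alpha,r\alpha\beta)+C(r,r\beta)+C(r\beta,r\alpha\beta).
\]
Apply \eqref{eq:dilC} to $(r,r\alpha)$ with $\theta=\beta$, and to $(r,r\beta)$ with $\theta=\alpha$. The change becomes
\[
\bigl(\langle r\alpha\beta z,r\alpha z\rangle+\langle r\alpha z,rz\rangle\bigr)+\bigl(\langle r\alpha\beta z,r\beta z\rangle+\langle r\beta z,rz\rangle\bigr).
\]
By \eqref{eq:cocycle}, the first bracket is $\langle r\alpha\beta z,rz\rangle+\omega(\beta,\alpha)$ and the second is $\langle r\alpha\beta z,rz\rangle+\omega(\alpha,\beta)$. So the change is $\zeta_q$. Since these vectors span $V$, the sums along chains take every value in $V$, which is the desired contradiction.
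\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $E$ be given by Proposition~\ref{prop:twist}. The numbers \eqref{eq:pattern} belong to $B^{+k}+t$, so we can take $A'=E$.

For the other set, put $M=4k$ and
\[
A=\N\setminus\bigcup_{j\ge1}\Bigl([M^j,2M^j+j]\cup\bigl([2M^j,4M^j+j]\setminus E\bigr)\Bigr).
\]
By part (1) of the proposition, $E$ misses a proportion at most $\frac12+\eps+o(1)$ of $[2M^j,4M^j]$. Counting in the intervals $[1,M^j)$ gives $\ud(A)\ge1-\frac{2+2\eps}{4k-1}\ge1-\frac2{4k-1}-\eps$.

Suppose that $B^{+k}+t\subset A$ with $B$ infinite. A large integer outside $\bigcup_j[2M^j,4M^j]$ has one of its first $k$ multiples in some interval $[M^j,2M^j]$. As in the proof of Proposition~\ref{prop:upper}, it cannot belong to $B$. So all large elements of $B$ lie in $\bigcup_j[2M^j,4M^j]$. For any chain, any fixed $b_2,\dots,b_n$ and all large $b_1\in B$, the number \eqref{eq:pattern} then lies in $A\cap[2M^j,4M^j+j]$ for some $j$, and hence in $E$. This contradicts part (2) of the proposition.
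\end{proof}

\begin{remark}\label{rem:Her}
Theorem 1.3 of \cite{Her} states that finitely many ordered linear forms, with a common positive leading coefficient and nonzero partial sums of coefficients, can be found in a shift of any set of positive upper Banach density. The forms \eqref{eq:twoforms} satisfy these hypotheses, so Proposition~\ref{prop:twist} with $k=6$ is a counterexample. The proof of \cite[Proposition 5.2]{Her} applies a seminorm estimate for multiple ergodic averages with exponents proportional to certain ratios $m_i/l_i$. Such an estimate requires distinct exponents, as one sees by taking the same uniform $\pm1$-valued function twice, and these ratios need not be distinct. This is why we grouped the factors by ratio in Proposition~\ref{prop:step}, and why coherence is needed. The issue does not arise in \cite{KMRRfs}, where all coefficients equal $1$.
\end{remark}

Let $\eta_k$ be the infimum of $1-\ld(A)$ over all $k$-free sets $A$. We have shown that $\eta_k=1/k$ for $2\le k\le5$, and that $2^{1-k}\le\eta_k\le2^{-D(k)}$ for $k\ge6$.

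\begin{question}
Is $\eta_6=1/6$? What is the order of growth of $\log(1/\eta_k)$?
\end{question}

\end{document}
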